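\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the order 2 averaging estimates near separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neishtadt and Okunev on the accuracy of order 2 averaging near the separatrices of a Hamiltonian system with one degree of freedom, under a general perturbation. The hypotheses, the range of validity and the error terms are those of the original theorem. The proof rests on one weight function and on integration by parts along the perturbed solution. As an application, we rederive their formula for the pseudo-phase.
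\end{abstract}

\section{Introduction}

Many problems of perturbation theory lead to equations
\begin{equation}\label{e:sys}
 \dot q=\partial_pH+\eps f^\eps_q,\qquad
 \dot p=-\partial_qH+\eps f^\eps_p,\qquad
 \dot z=\eps f^\eps_z ,
\end{equation}
where $H$ and $f^\eps$ depend on $(p,q,z)\in\mathbb R^2\times\mathbb R^k$ and $\eps>0$ is small. The perturbation $f^\eps$ need not be Hamiltonian. In a domain filled with closed unperturbed trajectories, the energy $h$ and the parameter $z$ are slow, and the phase $\ph$ is fast. Over times of order $1/\eps$, averaging of order 1 gives the slow variables with error $O(\eps)$. To get the phase with this accuracy, one needs averaging of order 2 \cite{BM}.

These classical results do not apply when the solution approaches the separatrices of a saddle. There the period grows like $|\ln h|$ and the equations for $h,\ph$ become singular. Order 1 averaging in this situation is justified in \cite{N17}. The phase at arrival was computed for Hamiltonian perturbations in \cite{CS,NV}, and, without error estimates, for a particle with friction in \cite{BH}. For general perturbations, Neishtadt and Okunev \cite{NO} proved that order 2 averaging gives the phase with error $O(\eps h^{-1}|\ln h|^{-1})$ down to $h\sim\eps$. They deduced a formula for the \emph{pseudo-phase}, which determines the jump of the slow variables at the crossing \cite{N23}.

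The proof in \cite{NO} is the only one we know. It builds a change of all the variables up to order 2, shows that this change is invertible, and bounds its coefficients and remainders one by one. It also uses a divergence identity, sharp bounds for the averaged terms of order 2, the action variable, and several estimates from \cite{N17}. We prove the same theorem without these steps, using three observations.
\begin{enumerate}
\item In normal coordinates a closed trajectory is $|x|=h^\theta e^\beta$, $|y|=h^{1-\theta}e^{-\beta}$, with $\theta$ affine in $\ph$ and $\beta$ bounded. This reduces the estimates to two rules involving one weight $\sigma$. Solving the homological equation removes a factor $\sigma$, and differentiating along the perturbation brings a factor $\sigma/h$.
\item It suffices to correct the slow variables to order 1. The oscillating terms that remain can be integrated by parts along the true solution, so no map has to be inverted.
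\item Most of the error is produced at the smallest values of $h$. A loss of $h^{-1/2}$ in Gronwall's inequality is therefore harmless, and crude bounds for the order 2 terms are enough.
\end{enumerate}
The use of Moser's normal form \cite{M} and of weights decaying towards the saddle comes from \cite{NO}. For other results on action-angle variables near separatrices, see \cite{BC}. Symbol-type estimates and integration by parts with a corrector are standard tools. In the application to the pseudo-phase we follow the matching scheme of \cite{NV,NO} and use the divergence identity of \cite{NO}. Everything we need is proved below.

Section~\ref{s:avg} defines the averaged system and Section~\ref{s:res} states the results. The whole proof of the theorem is in Sections~\ref{s:over}--\ref{s:est}. Sections~\ref{s:cancel} and~\ref{s:phase} concern only the pseudo-phase.

\section{Averaged system of order 2}\label{s:avg}

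Let $H$ have a saddle $C(z)$ with two separatrix loops $l_1,l_2$. Denote by $G_1$ and $G_2$ the domains adjacent only to $l_1$ and only to $l_2$, and by $G_3$ the domain adjacent to both. Fix $G=G_i$ and put $h=\pm(H-H(C(z),z))$, with the sign that makes $h>0$ in $G$. Let $\ph$ be the angle of the action-angle pair, counted from a transversal $\Gamma(z)$. In the chart $(h,z,\ph)$ we write $w$ for $z$, and we put $v=(h,w)$. The unperturbed frequency and period are $\omega(v)$ and $T(v)=2\pi/\omega$.

A vector field $a$ has components $a_v=(a_h,a_w)$ and $a_\ph$ in this chart. It acts on functions by $L_ag=\partial_vg\,a_v+\partial_\ph g\,a_\ph$. Along solutions of \eqref{e:sys},
\begin{equation}\label{e:dot}
 \dot g=\omega\,\partial_\ph g+\eps L_{f^\eps}g .
\end{equation}
Let $\av g$ be the mean over $\ph$. The solution with zero mean of the homological equation $\omega\,\partial_\ph Kg=g-\av g$ is
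\begin{equation}\label{e:K}
 Kg(v,\ph)=\frac{T(v)}{4\pi^2}\int_0^{2\pi}(s-\pi)\,g(v,\ph+s)\,ds ,
\end{equation}
as an integration by parts shows (this formula is also used in \cite{NO}). Expand $f^\eps=f+\eps f^{(1)}+O(\eps^2)$ and set
\[
 u=Kf_v,\qquad F_1=\av{f_v},\qquad F_2=\av{f^{(1)}_v-L_fu},\qquad \omega_1=\av{f_\ph}.
\]
With a prime for the derivative in the slow time $\tau=\eps t$, the \emph{averaged system of order 2} is
\begin{equation}\label{e:avg}
 \hat v'=F_1(\hat v)+\eps F_2(\hat v),\qquad
 \hat\ph'=\eps^{-1}\omega(\hat v)+\omega_1(\hat v).
\end{equation}

\begin{remark}
This is the system of \cite{NO}, where $u$ is called $u^0_{v,1}$. There the order 2 coefficient is written as $\av{f^{(1)}_v+\partial_vf_v\,u+\partial_\ph f_v\,u_\ph}$, with $u_\ph=K(f_\ph+\partial_v\omega\,u)$. Substituting $f_v=F_1+\omega\partial_\ph u$ and integrating by parts in $\ph$, we get
\[
 \av{\partial_vf_v\,u}=\av{(\partial_v\omega\,u)\,\partial_\ph u}-\av{\partial_vu\,f_v},\qquad
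 \av{\partial_\ph f_v\,u_\ph}=-\av{(f_\ph+\partial_v\omega\,u)\,\partial_\ph u}.
\]
The sum is $-\av{L_fu}$, so that coefficient equals $F_2$.
\end{remark}

\section{Results}\label{s:res}

\subsection{Assumptions}
\begin{itemize}
\item $H$ is analytic in an open set $D$, and $f^\eps$ is $C^2$ on $D\times[0,\eps_0]$. Each section $z=\mathrm{const}$ of $D$ consists of level curves of $H$ and contains the nondegenerate saddle $C(z)$ with its loops.
\item Put $\Theta_j(z)=-\oint_{l_j}f_h\,dt$ for $j=1,2$, and $\Theta_3=\Theta_1+\Theta_2$. For the chosen domain $G_i$ we require $\Theta_i>0$.
\item The initial point $(v_0,\ph_0)$ is in $G$. The solution of the order 1 system $v'=F_1(v)$, $v(0)=v_0$, reaches $h=0$ without leaving $D$.
\item The curves $\Gamma(z)$ form a $C^2$ family and cross each closed trajectory once, transversally. Either (A) they end at $C(z)$ and are tangent to neither separatrix, or (B) they meet a separatrix transversally at a point other than $C(z)$.
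\end{itemize}
This is the setting of \cite[Theorem 3.1]{NO}, with the wider choice of transversals allowed in \cite[Remark 3.2]{NO}. Throughout, $\eps$ is small enough. Constants do not depend on $\eps$ or $t$, and they are locally uniform in the initial point.

\subsection{Order 2 averaging near separatrices}

\begin{theorem}[Neishtadt--Okunev]\label{t:main}
There is $M>0$ with the following property. Let $(v(t),\ph(t))$ solve \eqref{e:sys} with initial data $(v_0,\ph_0)$, and let $(\hat v(\tau),\hat\ph(\tau))$ solve \eqref{e:avg} with
\[
 \hat v(0)=v_0-\eps u(v_0,\ph_0)+O(\eps^2),\qquad \hat\ph(0)=\ph_0 .
\]
If $\hat h>M\eps$ on $[0,\tau]$, then at $t=\tau/\eps$
\begin{align}
 \ph&=\hat\ph+O\Big(\frac{\eps}{\hat h\,(1+|\ln\hat h|)}\Big),\label{e:th-phi}\\
 v&=\hat v+\eps u(\hat v,\hat\ph)+O(\eps^2/\hat h).\label{e:th-v}
\end{align}
\end{theorem}

The term $O(\eps^2)$ allows one to use $Kf^\eps_v$ in place of $u$ in the initial data, as \cite{NO} does. The factor $\eps$ in front of it is missing from the statement there, but is used in the proof.

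\subsection{Formula for the pseudo-phase}

Let $\Gamma$ be of type (A). If $i=3$, assume also that $\Theta_1,\Theta_2>0$, and number the loops so that $l_2$ comes first after $\Gamma$. We will show that $\hat h$ vanishes at a finite time $\tau_*$ and that $\hat w$ has a limit $w_*$ there. Put $\Theta_*=\Theta_i(w_*)$ and
\[
 u_*=\tfrac14\big(\Theta_2(w_*)-\Theta_1(w_*)\big)\ \text{ if } i=3,\qquad u_*=0\ \text{ if } i=1,2 .
\]
Fix a large constant $c_*$. As in \cite{NO}, a crossing of $\Gamma$ with $h\ge\eps\Theta_*+c_*\eps^{3/2}$ will be seen to guarantee one more turn. Let $h_{-1}$ be the value of $h$ at the first crossing below this threshold. The pseudo-phase is $\xi=h_{-1}/(\eps\Theta_*)$.

\begin{proposition}\label{p:phase}
These quantities are well defined, and
\[
 \xi\equiv\frac1{2\pi}\Big(\ph_0+\frac1\eps\int_0^{\tau_*}\big(\omega(\hat v)+\eps\omega_1(\hat v)\big)\,d\tau\Big)
 +\frac{u_*}{\Theta_*}+O\big(\eps^{1/3}|\ln\eps|^{1/3}\big)\pmod 1 .
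\]
\end{proposition}

This is the formula of \cite[Section 3.3]{NO}, except that the arXiv text has the opposite sign of $u_*$. Our sign agrees with the expansion of $u_h$ in \cite[Section 2]{N23}.

\section{Proofs: overview}\label{s:over}

Fix a compact neighbourhood $V$, in the half-space $h\ge0$, of the order 1 averaged trajectory. Take it small enough that the corresponding level curves lie in $D$. All estimates refer to $v\in V$, $h>0$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$.

For a positive function $\mu$, the notation $g=O_n(\mu)$ means that $g$ is $C^n$ and
\[
 |\partial_h^\alpha\partial_w^\beta\partial_\ph^\gamma g|\lesssim\mu\,h^{-\alpha-|\beta|/2}\,T^\gamma
 \qquad\text{for }\alpha+|\beta|+\gamma\le n .
\]
Thus $\partial_h$ costs $h^{-1}$, $\partial_w$ costs $h^{-1/2}$, and $\partial_\ph$ costs $T$. The generous cost of $\partial_w$ lets us work with $f$ and $\Gamma$ of class $C^2$ only. By the Leibniz rule, $O_n(\mu)O_n(\nu)=O_n(\mu\nu)$. By the chain rule, a function with bounded $C^n$ norm of arguments that are $O_n(1)$ is $O_n(1)$.

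The next lemma contains all the information about the singularity that the theorem needs.

\begin{lemma}\label{l:est}
There is a function $\sigma(v,\ph)$ with $\omega\le\sigma\lesssim1$, $\av\sigma\lesssim\omega$ and $\sigma=O_1(\sigma)$, such that the following holds for every positive $\mu=\mu(v)$.
\begin{itemize}
\item[(a)] $T\asymp1+|\ln h|$, $\ T=O_2(T)$, $\ \omega=O_2(\omega)$ and $\partial_v\omega=O_1(\omega^2/h)$.
\item[(b)] If $g=O_n(\mu\sigma)$ with $n\le2$, then $\av g=O_n(\mu\omega)$ and $Kg=O_n(\mu)$.
\item[(c)] Let $a$ be a vector field with bounded $C^n$ norm in $(p,q,z)$, where $n=0$ or $1$. Then $a_v=O_n(1)$ and $a_\ph=O_n(\omega\sigma/h)$. If $g=O_{n+1}(\mu)$, then $L_ag=O_n(\mu\sigma/h)$.
\item[(d)] $u=O_2(1)$, $\ F_1=O(1)$, $\ \partial_vF_1=O_1(\omega/h)$ and $\partial_vF_1=O(\omega^2/h)$. As $h\to0$, we have $TF_{1,h}\to-\Theta_i(w)$ uniformly.
\end{itemize}
\end{lemma}

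We deduce the theorem from this lemma in Section~\ref{s:proof}, and prove the lemma in Section~\ref{s:est}. Two oscillating terms will occur. By the lemma, they satisfy
\begin{equation}\label{e:Y}
 Y_v:=f_v^{(1)}-L_fu+\partial_vF_1\,u=O_1(\sigma/h),\qquad
 Y_\ph:=f_\ph+\partial_v\omega\,u=O_1(\omega\sigma/h).
\end{equation}
Since $\av u=0$, their means are the coefficients in \eqref{e:avg}:
\begin{equation}\label{e:F2}
 F_2=\av{Y_v}=O_1(\omega/h),\qquad \omega_1=\av{Y_\ph}=O_1(\omega^2/h).
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We consider only times up to which $\hat h>M\eps$. The constants in this section do not depend on $M$ once $M$ is large.

\subsection{The averaged solution}

By Lemma~\ref{l:est}(d) and \eqref{e:F2}, we have $\hat w'=O(1)$ and
\[
 T\hat h'=-\Theta_i(\hat w)+o(1)+O(1/M)\qquad(\hat h\to0).
\]
So $-\hat h'\asymp\omega$ in a layer $M\eps<\hat h\le h_1$, where $h_1$ is a small constant. The solution enters this layer at a slow time $O(1)$, and until then it is $O(\eps)$-close to the order 1 solution. It spends a slow time $O(h_1|\ln h_1|)$ in the layer. For small $h_1$ it therefore stays in $V$, away from the part of $\partial V$ where $h>0$.

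In error terms, $h$ and $\omega$ will be evaluated at $\hat v$: at the current time inside an integral, and at the final time outside it. Before the layer they are $\asymp1$, and in the layer $\omega\,d\tau\asymp|dh|$. Hence, for fixed $j\ge0$ and $\gamma>0$, the weight $\omega^jh^{-\gamma}$ at earlier times is at most a constant times its final value, and
\begin{equation}\label{e:int}
 \int_0^\tau\omega^{j+1}h^{-\gamma-1}\,d\tau\lesssim\omega^jh^{-\gamma}.
\end{equation}

Put $\bar v=v-\eps u(v,\ph)$, evaluated on the true solution. For the moment, restrict to a time interval starting at $0$ on which
\begin{equation}\label{e:boot}
 |v-\hat v|\le\eta\hat h ,
\end{equation}
where $\eta$ is a small constant. For large $M$, the points $v$, $\bar v$, $\hat v$ then lie in a ball in $V$ on which $h$ and $\omega$ vary by bounded factors.

\subsection{Integration by parts}

\begin{lemma}\label{l:parts}
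Let $j\in\{0,1\}$ and $g=O_1(\omega^j\sigma/h)$. Along the true solution,
\[
 \int_0^t(g-\av g)\,dt=O(\omega^j/h).
\]
\end{lemma}

\begin{proof}
Let $\mu=\omega^jh^{-\gamma}$ with $\gamma>0$, and take any $g=O_1(\mu\sigma)$. By \eqref{e:dot} and Lemma~\ref{l:est}(b),(c),
\begin{equation}\label{e:parts}
 \int_0^t(g-\av g)\,dt=Kg\Big|_0^t-\eps\int_0^tL_{f^\eps}Kg\,dt
 =O(\mu)+O\Big(\int_0^t\frac\eps h\,\mu\sigma\,dt\Big).
\end{equation}
First apply this to $g=\mu\sigma$ with $\gamma=2$. As $\eps/h<1/M$, the last term is absorbed by $\int g\,dt$ on the left. Using $\av\sigma\lesssim\omega$ and \eqref{e:int}, we obtain
\[
 \eps\int_0^t\omega^jh^{-2}\sigma\,dt\lesssim\eps\omega^jh^{-2}+\int_0^\tau\omega^{j+1}h^{-2}\,d\tau\lesssim\omega^j/h .
\]
This bounds the last term of \eqref{e:parts} when $\gamma=1$, which is the case in the lemma.
\end{proof}

\subsection{The slow variables}

By \eqref{e:dot}, the equation $\omega\partial_\ph u=f_v-F_1$, and Taylor's formula for $F_1$,
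\begin{align*}
 \dot{\bar v}&=\eps F_1(v)+\eps^2\big(f_v^{(1)}-L_fu\big)+O(\eps^3/h)\\
 &=\eps F_1(\bar v)+\eps^2Y_v+O(\eps^3\omega/h^2).
\end{align*}
In the first line we applied Lemma~\ref{l:est}(c) to the bounded field $(f^\eps-f)/\eps$. Now integrate, using Lemma~\ref{l:parts} for $Y_v$ and \eqref{e:int} for the remainder:
\[
 \bar v=\bar v(0)+\int_0^\tau\big(F_1(\bar v)+\eps F_2(v)\big)\,d\tau+O(\eps^2/h).
\]
Let $\delta=|\bar v-\hat v|$, so that $\delta(0)=O(\eps^2)$. Lemma~\ref{l:est}(d) and \eqref{e:F2} give
\[
 |F_1(\bar v)-F_1(\hat v)|\lesssim\omega^2h^{-1}\delta,\qquad
 |F_2(v)-F_2(\hat v)|\lesssim\omega h^{-2}(\delta+\eps).
\]
Subtracting the integrated equation \eqref{e:avg} and using \eqref{e:int} again, we find
\[
 \delta\le\frac{c\,\eps^2}h+\int_0^\tau\kappa\,\delta\,d\tau,\qquad
 \kappa=\frac{c\,\omega}h\Big(\omega+\frac\eps h\Big),
\]
for some constant $c$. In the layer, $\kappa\,d\tau\lesssim(\omega/h+\eps/h^2)\,|dh|$. The second term has a bounded integral, and in the first term $\omega\to0$ as $h\to0$. Therefore
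\[
 \exp\int_{s}^\tau\kappa\,d\tau\lesssim\big(\hat h(s)/\hat h(\tau)\big)^{1/2}\qquad(0\le s\le\tau).
\]
Since $\kappa\lesssim\omega/h$, Gronwall's inequality and \eqref{e:int} yield
\begin{equation}\label{e:delta}
 \delta\lesssim\frac{\eps^2}h+\frac{\eps^2}{h^{1/2}}\int_0^\tau\omega h^{-3/2}\,d\tau\lesssim\frac{\eps^2}h .
\end{equation}
In particular $|v-\hat v|\lesssim\eps$. For large $M$ this makes \eqref{e:boot} strict. By continuity, \eqref{e:boot} holds for as long as $\hat h>M\eps$.

\subsection{The phase}

Lemma~\ref{l:est}(a) and \eqref{e:delta} give $\omega(v)=\omega(\hat v)+\eps\,\partial_v\omega(v)\,u+O(\eps^2\omega^2/h^2)$. Part (c) gives $f^\eps_\ph=f_\ph+O(\eps\omega/h)$. Hence
\[
 \dot\ph=\omega(\hat v)+\eps Y_\ph+O(\eps^2\omega^2/h^2).
\]
By \eqref{e:F2}, $\av{Y_\ph}(v)=\omega_1(\hat v)+O(\eps\omega^2/h^2)$. Integrating with Lemma~\ref{l:parts} and \eqref{e:int}, both for $j=1$, we get $\ph-\hat\ph=O(\eps\omega/h)$. This is \eqref{e:th-phi}.

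Finally, $u=O_1(1)$ implies
\[
 |u(v,\ph)-u(\hat v,\hat\ph)|\lesssim h^{-1}|v-\hat v|+T\,|\ph-\hat\ph|\lesssim\eps/h .
\]
Together with $v=\bar v+\eps u(v,\ph)$ and \eqref{e:delta}, this proves \eqref{e:th-v}. \qed

\section{Estimates in the energy-angle variables}\label{s:est}

Here we prove Lemma~\ref{l:est}. Let $m$ be the number of passages near the saddle in one turn, so $m=1$ in $G_1,G_2$ and $m=2$ in $G_3$. Put $\theta_0=1/2$ for a transversal of type (A) and $\theta_0=0$ for type (B). Define
\[
 \sigma=\omega+\frac1{1+T^2\sin^2(\pi\theta_0-m\ph/2)} .
\]
Where $h$ is bounded away from zero, the lemma follows from compactness. So let $h$ be small. The claims are local in $w$. We write $Q=(p,q)$.

\subsection{Normal coordinates}

By Taylor's formula, $h$ is a nondegenerate indefinite quadratic form in $Q-C(w)$, with coefficients analytic in $(Q,w)$. Its two linear factors are coordinates near the saddle in which $h=xy$. The unperturbed field is then $A(x,y,w)(x\partial_x-y\partial_y)$, and we may assume $A>0$. Write
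\[
 \frac1A=\sum c_{jl}(w)\,x^jy^l,\qquad
 \alpha(v)=\sum c_{jj}(w)\,h^j,\qquad
 \chi=\sum_{j\ne l}\frac{c_{jl}(w)}{j-l}\,x^jy^l .
\]
These series converge, and $\dot\chi=1-A\alpha$. Replacing $x,y$ by $xe^{\chi/\alpha}$, $ye^{-\chi/\alpha}$ gives the normal form
\[
 h=xy,\qquad \dot x=x/\alpha(v),\qquad \dot y=-y/\alpha(v).
\]
Let $Q=\Psi(x,y,w)$ be the inverse coordinate map. It conjugates the two flows, so we can continue it along them to $|x|,|y|\le R$ with $|xy|$ small, for any fixed $R$. The continued map is an analytic local diffeomorphism.

\subsection{The closed trajectories}

A passage from $|y|=1$ to $|x|=1$ takes time $\alpha\ln(1/h)$. The time along a loop from $|x|=1$ to $|y|=1$ (possibly negative) is the time between two analytic transversals to that loop. It is thus analytic in $v$ up to $h=0$. Hence
\begin{equation}\label{e:T}
 T=m\alpha(v)\ln(1/h)+\text{an analytic function of }v .
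\end{equation}
This gives $T\asymp|\ln h|$, $\partial_hT=O_1(1/h)$ and $\partial_wT=O_1(T)$. Part (a) and the stated properties of $\sigma$ follow.

We claim that $\Gamma$ is given by $|x|=h^{\theta_0}e^{\beta(v)}$, where
\begin{equation}\label{e:beta}
 \beta=O(1),\qquad\partial_w\beta=O_1(1),\qquad\partial_h\beta=O_1(h^{-1/2}).
\end{equation}
For type (B), $\beta$ is $C^2$ up to $h=0$. For type (A), we may write $\Gamma$ as $y=x\,b(x,w)$ with $x\ge0$, $b>0$ and $xb\in C^2$. Then $b$ is $C^1$ and its second derivatives are $O(1/x)$. So $r=h^{1/2}=x\sqrt b$ has bounded first and second derivatives in $(x,w)$, and $\partial_xr\asymp1$. The inverse function $x(r,w)$ has bounded first and second derivatives too. Thus $\beta=-\frac12\ln b$, as a function of $(r,w)$, has bounded first derivatives and second derivatives $O(1/r)$. This proves \eqref{e:beta}.

The time elapsed since $\Gamma$ is $T\ph/2\pi$, and $\ln|x|$ grows at the rate $1/\alpha$. When we go from the coordinates of one passage to those of the next, $\ln|x|$ changes by $\ln h$ plus an analytic function of $v$. By \eqref{e:T}, in the coordinates of the $n$-th passage the trajectory is
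\begin{equation}\label{e:xy}
 |x|=h^\theta e^\beta,\qquad|y|=h^{1-\theta}e^{-\beta},\qquad\theta=\theta_0+n-\frac{m\ph}{2\pi}.
\end{equation}
Here $\beta$ differs from the previous one by an analytic function of $(v,\ph)$, so it still satisfies \eqref{e:beta}. Given $\ph\in[0,2\pi]$, choose $n$ with $0\le\theta\le1$. Then $x$ and $y$ are bounded, and $Q=\Psi(x,y,w)$.

Differentiating \eqref{e:xy} gives
\[
 x=O_2(h^\theta),\qquad\partial_wx=O_1(h^\theta),\qquad h\,\partial_hx=\big(\theta+O(h^{1/2})\big)x .
\]
The same holds for $y$, with $1-\theta$ in place of $\theta$. Since $e^{-s}\lesssim(1+s^2)^{-1}$ for $s\ge0$, we have $h^{\theta/2}\lesssim\sigma$. Also $\theta h^{\theta/2}\lesssim\omega$. Both bounds hold for $1-\theta$ as well. Finally, $\Psi-C(w)=x\Psi_1+y\Psi_2$ with analytic $\Psi_1,\Psi_2$. We conclude that
\begin{equation}\label{e:Q}
 Q-C=O_2(\sigma),\qquad\partial_w(Q-C)=O_1(\sigma),\qquad\partial_hQ=O(\omega\sigma/h).
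\end{equation}

\subsection{Proof of parts (b)--(d)}

Derivatives commute with the mean and with the integral in \eqref{e:K}. So (b) follows from $\av\sigma\lesssim\omega$ and $T=O_2(T)$.

For a function $\psi(p,q,z)$, put $\psi_C(w)=\psi(C(w),w)$. If $\psi\in C^n$ with $n=1$ or $2$, then
\begin{equation}\label{e:psi}
 \psi-\psi_C=O_n(\sigma).
\end{equation}
Indeed, $|\psi-\psi_C|\lesssim|Q-C|$. In a derivative of $\psi$ or of $\psi_C$, each term of the chain rule contains a derivative of $Q-C$ or of $(C(w),w)$. The former is covered by \eqref{e:Q}. The latter is bounded, which suffices because $\sigma h^{-1/2}\gtrsim1$.

The gradient of $h$ in $(p,q,z)$ vanishes at the saddle, because $C$ is a critical point and $h(C(z),z)\equiv0$. Hence the field $a$ in (c) has $a_h=O_n(\sigma)$ and $a_w=O_n(1)$. Its $(p,q)$-part satisfies
\[
 a_Q-\partial_wQ\,a_w=\partial_hQ\,a_h+\partial_\ph Q\,a_\ph .
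\]
Since $\omega\,\partial_\ph Q$ is the Hamiltonian field, $\partial_hQ\wedge\partial_\ph Q=\pm1/\omega$. Therefore
\begin{equation}\label{e:aphi}
 a_\ph=\pm\,\omega\;\partial_hQ\wedge(a_Q-\partial_wQ\,a_w).
\end{equation}
By \eqref{e:Q}, $\partial_hQ=O_1(\sigma/h)$ and $\partial_wQ=O_1(1)$, so $a_\ph=O_n(\omega\sigma/h)$. The three terms of $L_ag$ are then $O_n(\mu\sigma/h)$, $O_n(\mu h^{-1/2})$ and $O_n(\mu\sigma/h)$. As $h^{1/2}\lesssim\sigma$, this proves (c).

By \eqref{e:psi}, $f_v=(f_v)_C+O_2(\sigma)$, and $K$ annihilates functions of $w$. So (b) gives $u=O_2(1)$ and $F_1=(f_v)_C+O_2(\omega)$, whence $F_1=O(1)$ and $\partial_vF_1=O_1(\omega/h)$. By \eqref{e:Q},
\[
 \partial_wF_1=\av{\partial_wf_v}=O(1),\qquad |\partial_hF_1|\lesssim\av{|\partial_hQ|}\lesssim\omega^2/h .
\]
Lastly, $f_h=O(|x|+|y|)$. The $\rho$-neighbourhood of the saddle therefore contributes $O(\rho)$ to $TF_{1,h}=\oint f_h\,dt$, and this integral tends to $-\Theta_i(w)$ uniformly. This proves (d), and completes the proof of Theorem~\ref{t:main}. \qed

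\section{Cancellation lemma}\label{s:cancel}

We turn to Proposition~\ref{p:phase} and adopt its assumptions. To follow the averaged solution all the way to $h=0$, we need finer bounds than \eqref{e:F2}. Put $U(v)=u_h(v,0)$.

\begin{lemma}\label{l:fine}
The function $\Theta_i$ is Lipschitz, and
\begin{gather*}
 TF_{1,h}=-\Theta_i(w)+O(hT),\qquad F_{2,h}=O(\omega),\qquad F_{2,w}=O(\omega^3/h),\\
 \omega_1=O(\omega^3/h),\qquad\partial_wU=O(1),\qquad\partial_hU=\omega_1/\omega+O(h^{-1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{e:Q} and \eqref{e:aphi}, every bounded field $a$ has $a_\ph=O(\omega^2\sigma/h)$. This gives the bound for $\omega_1$. By \eqref{e:Q}, $\partial_w(f_v-(f_v)_C)=O(\sigma)$. As $\partial_wT=O(T)$, it follows that $\partial_wu=O(1)$ and $\partial_w(TF_{1,h})=O(1)$. In particular $\Theta_i$ is Lipschitz.

The volume element is $\omega^{-1}dh\,dw\,d\ph$. For a $C^1$ field $a$ we thus have the divergence identity of \cite{NO},
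\[
 \Div a=\omega\,\partial_h(a_h/\omega)+\omega\sum_j\partial_{w_j}(a_{w_j}/\omega)+\partial_\ph a_\ph .
\]
Its mean for $a=f$ gives $\partial_h(TF_{1,h})=O(T)$, and hence the first estimate. Applying $K$ to the identity instead gives
\begin{equation}\label{e:div}
 \partial_hKa_h=\frac{\av{a_\ph}-a_\ph}\omega+K\Div a-\sum_j\partial_{w_j}Ka_{w_j}.
\end{equation}

Take $a=f$. Since $K\Div f=O(1)$ by \eqref{e:psi}, we get $\partial_hu_h=(\omega_1-f_\ph)/\omega+O(1)$. At $\ph=0$ we have $\theta=1/2$, so $\partial_hQ=O(h^{-1/2})$ and $f_\ph/\omega=O(h^{-1/2})$. This proves the formula for $\partial_hU$. Moreover,
\[
 L_fu_h=\frac{f_h\,\omega_1-f_\ph F_{1,h}}\omega+\partial_wu_h\,(f_w)_C+O(\sigma).
\]
The first two terms have zero mean, and $f_h^{(1)}=O(\sigma)$. So $F_{2,h}=O(\omega)$.

Next let $\psi=f_{w_j}-(f_{w_j})_C$, and define $a$ by $a_Q=\psi\,\nabla_Qh/|\nabla_Qh|^2$ and $a_w=0$. Since $|\nabla_Qh|\asymp|Q-C|\gtrsim h^{1/2}$, this field is bounded and $\Div a=O(h^{-1/2})$. Also $a_h=\psi$, so $Ka_h=u_{w_j}$. Now \eqref{e:div} gives $\partial_hu_{w_j}=-a_\ph/\omega+O(\omega^2/h)$, and therefore
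\[
 L_fu_{w_j}=\frac{f_\ph a_h-f_ha_\ph}\omega+O(\omega^2\sigma/h).
\]
The fraction equals $\pm(f_Q-\partial_wQ\,f_w)\wedge a_Q$, which is bounded. Taking the mean, we get $F_{2,w}=O(\omega^3/h)$.
\end{proof}

\begin{lemma}\label{l:cancel}
The function $\hat h$ vanishes at a finite time $\tau_*$, and $\hat w$, $\hat\ph$ have finite limits there. Put $N=\hat\ph(\tau_*)/2\pi+u_*/\Theta_*$. For small $h=\hat h$, we have $\hat w=w_*+O(hT+\eps)$ and
\begin{equation}\label{e:cancel}
 \frac{\hat\ph}{2\pi}+\frac{\hat h+\eps U(\hat v)}{\eps\Theta_*}=N+O\big(h^2T/\eps+h^{1/2}+\eps\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:fine},
\[
 T\hat h'=-\Theta_i(\hat w)+O(hT+\eps),\qquad d\hat w/d\hat h=O(T+\eps\omega^2/h).
\]
Both $T$ and $\omega^2/h$ are integrable at $h=0$. This proves the claims about $\tau_*$ and $\hat w$. Consequently
\[
 \frac1{2\pi}\frac{d\hat\ph}{d\hat h}=-\frac{1+O(hT+\eps)}{\Theta_*}\Big(\frac1\eps+\frac{\omega_1}\omega\Big),\qquad
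 \frac{dU(\hat v)}{d\hat h}=\frac{\omega_1}\omega+O\Big(h^{-1/2}+\frac{\eps\omega^2}h\Big).
\]
The first expression is integrable, so $\hat\ph$ has a limit. In the derivative of the left side of \eqref{e:cancel} the main terms cancel, leaving $O(hT/\eps+h^{-1/2}+\eps\omega^2/h)$. Integration from $0$ gives \eqref{e:cancel}, provided $U(\hat v)\to u_*$.

To check this limit, write \eqref{e:K} as $U=\frac1{2\pi}\oint(\ph-\pi)f_h\,dt$. The $\rho$-neighbourhood of the saddle contributes $O(\rho)$. Outside it, $\theta$ tends to an integer by \eqref{e:xy}. For $m=1$ this means $\ph\to\pi$, so $U\to0$. For $m=2$ it means $\ph\to\pi/2$ along $l_2$ and $\ph\to3\pi/2$ along $l_1$. Since $\oint_{l_j}f_h\,dt=-\Theta_j$, we get $U\to(\Theta_2-\Theta_1)/4$.
\end{proof}

\section{Proof of the formula for the pseudo-phase}\label{s:phase}

Put $\ell=|\ln\eps|$ and $h_\sharp=\eps^{2/3}\ell^{-1/3}$. While $\hat h$ falls from $2h_\sharp$ to $h_\sharp$, the phase makes many turns. Choose a moment in this interval with $\ph=2\pi n$, $n\in\mathbb Z$, and let $h_\circ$ be the value of $h$ then. By Theorem~\ref{t:main}, at this moment
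\[
 \hat\ph=2\pi n+O(\eps\omega/h_\sharp),\qquad h_\circ=\hat h+\eps U(\hat v)+O(\eps^2/h_\sharp).
\]
Lemma~\ref{l:cancel} now gives $w=w_*+O(h_\sharp\ell)$ and
\begin{equation}\label{e:match}
 \frac{h_\circ}{\eps\Theta_*}=N-n+O(\eps^{1/3}\ell^{1/3}).
\end{equation}

We follow the remaining turns in the normal coordinates, allowing either sign of $h=xy$. Each time $|x|$ reaches $1$, we switch to the coordinates of the same point at the incoming end of the loop, where $|y|\asymp1$. A \emph{passage} is now the motion between two switches. Let $f_x,f_y$ be the components of $f$, so that $f_h=yf_x+xf_y$. Put
\[
 E=h-\eps P,\qquad P=\alpha(0,w)\Big(\int_0^xf_y(s,0,w)\,ds-\int_0^yf_x(0,s,w)\,ds\Big).
\]
The unperturbed derivative of $P$ is $f_h+O(|h|)$. So $\dot E=O(\eps|E|+\eps^2)$ during a passage. On the axes, $P$ is the primitive of $f_h$ in time that vanishes at the saddle. So at a switch on $l_j$, the value of $E$ drops by $\eps\Theta_j(w)+O(\eps|h|)$.

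Suppose a passage starts with $\eps^{3/2}\le E\lesssim h_\sharp$. Then $E\ge\eps^{3/2}/2$ for any time $O(\ell)$. With $\rho=\max(|x|,|y|)$ we have $E\lesssim\rho^2+\eps\rho$, so $\rho\gtrsim\eps^{3/4}$. The logarithmic derivatives of $|y|$ and $|x|$ are thus $-1/\alpha+O(\eps^{1/4})$ and $1/\alpha+O(\eps^{1/4})$, whenever the coordinate in question is comparable to $\rho$. It follows that $|y|$ decays exponentially until $|x|=|y|$, and then $|x|$ grows exponentially to $1$. The passage takes time $O(\ell)$.

Where $|x|\asymp|y|$, we have $\eps P=O(\eps\rho)=o(|h|)$, and hence $h>0$. The solution therefore leaves along the next loop of $\partial G$. If the passage goes through the quadrant containing $\Gamma$, it crosses $\Gamma$ exactly once, and there
\begin{equation}\label{e:Eh}
 E=h+O(\eps h^{1/2}).
\end{equation}

During $O(h_\sharp/\eps)$ such passages, $w$ remains $w_*+O(h_\sharp\ell)$. Each loop then decreases $E$, and each full turn decreases it by $\eps\Theta_*+O(\eps h_\sharp\ell)$. Note that $\eps h_\sharp\ell=o(\eps^{3/2})$. Suppose a crossing of $\Gamma$ has $h\ge\eps\Theta_*+c_*\eps^{3/2}$, with $c_*$ large. By \eqref{e:Eh}, all passages of the following turn start with $E\ge\eps^{3/2}$, and so there is a next crossing. By induction, the solution reaches $h_{-1}$ after some number $n'=O(h_\sharp/\eps)$ of turns. Summing over these turns and using \eqref{e:Eh} at both ends, we obtain
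\[
 h_{-1}=h_\circ-n'\eps\Theta_*+O\big(h_\sharp^2\ell+\eps h_\sharp^{1/2}\big).
\]
Divide by $\eps\Theta_*$ and use \eqref{e:match}. This gives $\xi=N-n-n'+O(\eps^{1/3}\ell^{1/3})$, which is Proposition~\ref{p:phase}. \qed

\end{document}
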